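\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\AT}{\operatorname{AT}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title{The degree of a four-coloring and the 4-choosability of\\
6-regular triangulations of the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We use the degree of a four-coloring to show that the central coefficient of
the graph polynomial of a 6-regular triangulation of the torus counts, up to a
global sign, the four-colorings of a certain kind. We deduce that every such
triangulation with an even number $n\ge160$ of vertices has choice number $4$,
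except for the cube of the $n$-cycle with $n\equiv2\pmod4$, which is not
four-colorable. The three-colorable triangulations and the triangulated grids
$T(r,s)$ are 4-choosable for every even $n$. For odd $n$ the coefficient
vanishes, so the Alon--Tarsi number is at least $5$.
\end{abstract}

\section{Introduction}

A graph $G$ is \emph{$k$-choosable} if, whenever each vertex is given a list
of $k$ colors, there is a proper coloring in which every vertex takes a color
from its own list \cite{ERT}. The least such $k$ is the \emph{choice number}
$\ch(G)$. It can exceed the chromatic number $\chi(G)$ even in the plane:
planar graphs are 5-choosable \cite{Thomassen}, but some are not 4-choosable
\cite{Voigt}.

The most symmetric triangulations of the torus are the 6-regular ones, that
is, the triangular lattice with periodic boundary conditions. Their chromatic
numbers are known, and almost all of them are four-colorable
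\cite{CH,YZ,Sank}. Their choice numbers have been studied by Balachandran and
Sankarnarayanan \cite{BS1,BS2}, who proved for a large class of these graphs
that the value is $4$ or $5$. Deciding between the two values was left open,
even in the three-colorable case. The difficulty is that a graph with $n$
vertices and $3n$ edges leaves no room for a greedy argument with lists of
size four.

In this paper we settle this problem for triangulations of even order, with
finitely many possible exceptions. We use the polynomial method of Alon and
Tarsi \cite{AT}. For a triangulation of the torus it offers exactly one
coefficient that can prove 4-choosability. This coefficient is a signed sum
over four-colorings, and the task is to control the signs.

Our tool comes from the work of Mohar and Salas \cite{MS} on the ergodicity of
Kempe dynamics. Following Fisk \cite{Fisk}, they view a four-coloring as a map
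to the tetrahedron, which gives every face a sign. They sort the faces with
the help of a three-coloring and follow the signed count in each class through
a Kempe change. This shows that the degree of the map is invariant modulo
$12$. We sort the faces into two classes, those pointing up and those pointing
down. The signed count in one class turns out to determine the sign that we
need.

We first evaluate the coefficient. Kempe changes cancel every coloring that
has a tree as a Kempe component for one of two fixed complementary pairs of
colors. For the remaining colorings, which we call tree-free, the two classes
of faces have equal signed counts. The sign of such a coloring then depends
only on the parity of its degree, which is always even. Hence no further
cancellation occurs, and a single tree-free coloring implies 4-choosability.

We then construct tree-free colorings. They exist only when $n$ is even. For
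even $n$ we find one whenever the triangulation is three-colorable, or is an
unshifted grid, or has $n\ge160$ and is not the cube of a cycle of length
$2\pmod4$. For odd $n$ our formula shows that the Alon--Tarsi theorem cannot
give 4-choosability, and we do not determine the choice number in that case.

Section~\ref{sec.setup} contains the definitions and the earlier results. The
formula for the coefficient is proved in Section~\ref{sec.formula}. In
Section~\ref{sec.grids} we construct tree-free colorings and apply them to
three-colorable triangulations and to grids. Section~\ref{sec.general} treats
arbitrary triangulations, and Section~\ref{sec.summary} lists what remains
open.

\section{Basic setup}\label{sec.setup}

Let $u_1,u_2,u_3$ be unit vectors in the plane with $u_1+u_2+u_3=0$. The
triangular lattice $\TT$ is the group that they generate, with each $v$
adjacent to the six vertices $v\pm u_k$. Every permutation of $u_1,u_2,u_3$
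extends to a symmetry of $\TT$.

\begin{theorem}[Altshuler \cite{Altshuler}, Negami \cite{Negami}]
Every 6-regular triangulation of the torus is a quotient $T=\TT/\Lambda$,
where $\Lambda$ is a subgroup of finite index in $\TT$.
\end{theorem}

These are the triangulations $T(r,s,t)$ of \cite{MS}. The unshifted grid
$T(r,s)$ is the case in which $\Lambda$ is generated by $ru_1$ and $su_2$.
Throughout, $T$ is a 6-regular triangulation of the torus whose graph is
simple, $V$ is its vertex set, and $n=|V|$. The \emph{edge-width} $w$ of $T$
is the least graph distance in $\TT$ from $0$ to a nonzero element of
$\Lambda$. Since $T$ is simple, $w\ge3$.

The faces of $T$ form two translation classes of size $n$, the \emph{up} faces
and the \emph{down} faces. Each edge lies in one face of each class, and each
vertex lies in three faces of each class. We always list the vertices of a
face counterclockwise.

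\subsection{The graph polynomial}

The \emph{graph polynomial} of a graph is the product of the factors $x_a-x_b$
over its edges $ab$, each edge being given some direction. The
\emph{Alon--Tarsi number} $\AT(G)$ is the least $k$ such that this polynomial
has a nonzero term with all exponents smaller than $k$.

\begin{theorem}[Alon and Tarsi \cite{AT}]\label{thm.AT}
Every graph $G$ satisfies $\ch(G)\le\AT(G)$.
\end{theorem}

The same bound holds for the online version of list coloring \cite{Schauz}.
The up faces partition the edges of $T$, so we may take as its graph
polynomial
\begin{equation}\label{eq.P}
P_T=\prod_{abc\ \mathrm{up}}(x_a-x_b)(x_b-x_c)(x_c-x_a).
\end{equation}
This is homogeneous of degree $3n$. Let $C(T)$ be its \emph{central
coefficient}, that is, the coefficient of $\prod_v x_v^3$. Then $\AT(T)\ge4$,
with equality if and only if $C(T)\ne0$.

\subsection{Known bounds on the choice number}

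Triangulations of sufficiently large edge-width are 5-choosable, by a theorem
of DeVos, Kawarabayashi and Mohar that holds on every surface \cite{DKM}.
Balachandran and Sankarnarayanan proved that $\ch(T)\le\chi(T)+2$ \cite{BS1}.
For a large class of triangulations $T$ they also gave a linear-time
5-list-coloring algorithm and excluded 3-choosability \cite{BS2}.

As far as we know, 4-choosability had been established only in special cases.
One is $T(3,3)=K_{3,3,3}$ \cite{Kierstead}. Others are the cubes $C_n^3$ of
cycles with $4\mid n$, which are covered by the next result. Here $C_n^3$ has
vertex set $\Z_n$, and two vertices are adjacent if they differ by $1$, $2$ or
$3$.

\begin{theorem}[Prowse and Woodall \cite{PW}]\label{thm.PW}
The choice number of every power of a cycle equals its chromatic number.
\end{theorem}

Two other results are close to ours in method. Li, Shao, Petrov and Gordeev
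\cite{LSPG} found the Alon--Tarsi numbers of the 4-regular toroidal grids by a
transfer-matrix argument, and their answer also depends on the parity of $n$.
Ellingham and Goddyn \cite{EG} obtained list edge-colorings of planar regular
graphs from the fact that all optimal edge-colorings have the same sign. In our
setting the colorings do not all have the same sign.

\section{Four-colorings and the central coefficient}\label{sec.formula}

We use the fourth roots of unity $1,i,-1,-i$ as colors, and all colorings are
proper. Given a four-coloring $f$, let $A$ be the set of vertices with a real
color and $B$ the set of vertices with an imaginary color. By a
\emph{component} of $f$ we mean a connected component of $T[A]$ or of $T[B]$.
Negating the colors on one component is a Kempe change. We call $f$
\emph{tree-free} if none of its components is a tree. An isolated vertex
counts as a tree.

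\subsection{Two signed counts of faces}

For a face $t=abc$, let $\sigma(t)$ be the sign of the permutation that takes
$(1,i,-1,-i)$ to $(f(a),f(b),f(c),d)$, where $d$ is the color missing from
$t$. Thus $\sigma(t)$ records whether $f$, viewed as a map to the surface of a
tetrahedron, preserves the orientation of $t$. Each of the four faces of the
tetrahedron is covered $\deg f$ times when counted with signs. Therefore
\begin{equation}\label{eq.deg}
\sum_{t\ \mathrm{up}}\sigma(t)+\sum_{t\ \mathrm{down}}\sigma(t)=4\deg f .
\end{equation}

\begin{lemma}[Tutte \cite{Tutte}; see {\cite[Lemma 3.1]{MS}}]\label{lem.Tutte}
For a four-coloring $f$ of a triangulation of a closed orientable surface,
$\deg f$ has the same parity as the sum of the degrees of the vertices in any
one color class.
\end{lemma}

In particular, $\deg f$ is even for every four-coloring of $T$. Our second
signed count is
\begin{equation}\label{eq.D}
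D(f)=\sum_{t\ \mathrm{up}}\sigma(t)-\sum_{t\ \mathrm{down}}\sigma(t).
\end{equation}
If $T$ has a three-coloring, then the up and down faces are exactly those on
which it has one or the other orientation. So $D(f)$ compares $f$ with the
three-coloring, as the product map of \cite{Fisk,MS} does. In the physics
literature $D$ is the total staggered chirality. Its interpretation by turning
angles, which we use below, goes back to Baxter \cite{Baxter}; see also
\cite{KGN}.

\begin{lemma}\label{lem.D}
If $f$ is tree-free, then $D(f)=0$.
\end{lemma}

\begin{proof}
Every face has two vertices in one of the sets $A,B$ and one vertex in the
other. Call the latter the \emph{pivot} of the face. Join the centers of two
adjacent faces by a segment whenever their common edge runs between $A$ and
$B$. These segments form disjoint simple closed curves, and each face is
visited exactly once. In each face the curve turns by $\pi/3$ around the
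pivot.

Put $\tau(t)=\sigma(t)$ for up faces and $\tau(t)=-\sigma(t)$ for down faces.
Let $t=abc$ and $t'=bac'$ be consecutive faces on a curve. The vertices $a$
and $b$ lie on opposite sides of the curve, and $f(c)$ and $f(c')$ both belong
to $\{-f(a),-f(b)\}$. There are two cases.
\begin{itemize}
\item If $f(c)=f(c')$, then $\sigma(t')=-\sigma(t)$, so $\tau(t')=\tau(t)$.
The two faces have the same pivot, so the two turns have the same direction.
\item If $f(c)\ne f(c')$, then $\sigma(t')=\sigma(t)$, so
$\tau(t')=-\tau(t)$. The pivots differ, so the two turns have opposite
directions.
\end{itemize}
Hence the sum of $\tau$ along a curve is, up to sign, the number of its left
turns minus the number of its right turns. Since $D(f)=\sum_t\tau(t)$, it
suffices to show that every curve has total turning zero.

No curve is contractible. Otherwise, choose a minimal disk bounded by a curve.
It contains a vertex, and with it a whole component $K$, because the curves do
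not cross the edges of components. A cycle of $K$ would enclose a face. The
curve through that face would lie inside this cycle and bound a smaller disk.
So $K$ is a tree, contrary to the hypothesis.

Each curve therefore lifts to a simple infinite polygonal path in the plane
that is invariant under some translation $\lambda\ne0$. Choose a point $p$ of
the path that is extreme in a direction perpendicular to $\lambda$. The piece
from $p$ to $p+k\lambda$ lies on one side of the line through these two
points. Two segments on the other side complete it to a simple closed polygon,
which has total turning $\pm2\pi$. Thus $k$ times the total turning of the
curve stays bounded as $k\to\infty$, and that turning is zero.
\end{proof}

\subsection{A formula for the central coefficient}

Define the \emph{sign} of a four-coloring $f$ by
\[
\varepsilon(f)=(-1)^{|B|}\prod_{t\ \mathrm{up}}\sigma(t).
\]

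\begin{lemma}\label{lem.sum}
We have $C(T)=i^n\sum_f\varepsilon(f)$, where the sum is over all
four-colorings of $T$.
\end{lemma}

\begin{proof}
Average $P_T\prod_vx_v$ over all $4^n$ assignments of fourth roots of unity to
the variables. This selects the terms of $P_T$ in which every exponent is
congruent to $3$ modulo $4$. Since $P_T$ is homogeneous of degree $3n$, only
the central term survives. Improper assignments are zeros of $P_T$, so
\begin{equation}\label{eq.average}
C(T)=4^{-n}\sum_fP_T(f)\prod_vf(v).
\end{equation}
If a face $t$ has colors $x,y,z$ in counterclockwise order, then
\begin{equation}\label{eq.face}
(x-y)(y-z)(z-x)\,xyz=4i\,\sigma(t).
\end{equation}
Indeed, this is true for $(x,y,z)=(1,i,-1)$. Both sides change sign when two
of $x,y,z$ are exchanged, and also when all three are multiplied by $i$. These
operations generate all triples of distinct colors.

Each vertex lies in three up faces, so \eqref{eq.P} and \eqref{eq.face} give
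\[
P_T(f)=(4i)^n\prod_{t\ \mathrm{up}}\sigma(t)\,\prod_vf(v)^{-3}.
\]
Substitute this in \eqref{eq.average}, and note that
$\prod_vf(v)^{-2}=(-1)^{|B|}$.
\end{proof}

\begin{lemma}\label{lem.Kempe}
Let $K$ be a component of $f$ with $v(K)$ vertices and $e(K)$ edges. Negating
the colors on $K$ multiplies $\varepsilon(f)$ by $(-1)^{v(K)-e(K)}$.
\end{lemma}

\begin{proof}
The set $B$ does not change. On a face that meets $K$, the Kempe change acts
as a transposition of the four colors, so it reverses $\sigma$. The other
faces are unaffected. A face meets $K$ in at most one vertex or one edge. Each
vertex lies in three up faces and each edge in one, so exactly $3v(K)-e(K)$ up
faces meet $K$.
\end{proof}

\begin{theorem}\label{thm.formula}
Let $N(T)$ be the number of tree-free four-colorings of $T$. If $n$ is odd,
then $C(T)=N(T)=0$. If $n$ is even, then
\[
C(T)=(-1)^{n/2}N(T).
\]
\end{theorem}

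\begin{proof}
Fix a linear order on $V$. If $f$ is not tree-free, find the first vertex
whose component is a tree, and negate the colors on that component. This
leaves $A$ and $B$ unchanged, so it is an involution. By
Lemma~\ref{lem.Kempe} it reverses $\varepsilon$. Therefore only tree-free
colorings contribute to the sum in Lemma~\ref{lem.sum}.

Let $f$ be tree-free. Every component has at least as many edges as vertices.
Every up face contains exactly one edge of $T[A]\cup T[B]$, so the components
have $n$ edges in total. Hence each of them has exactly as many edges as
vertices. In particular $T[B]$ has $|B|$ edges, and $2n$ edges run between $A$
and $B$. Summing the vertex degrees over $B$ gives $6|B|=2|B|+2n$. Thus $n$ is
even and $|B|=n/2$.

By Lemma~\ref{lem.D}, the two sums in \eqref{eq.deg} are equal, so each is
$2\deg f$. The number of up faces with $\sigma=-1$ is therefore $n/2-\deg f$.
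It follows that
\[
\varepsilon(f)=(-1)^{n/2}(-1)^{n/2-\deg f}=(-1)^{\deg f}=1,
\]
where the last step is Lemma~\ref{lem.Tutte}. Now apply Lemma~\ref{lem.sum}.
\end{proof}

Together with Theorem~\ref{thm.AT}, this gives our criterion.

\begin{corollary}\label{cor.criterion}
We have $\AT(T)=4$ if and only if $T$ has a tree-free four-coloring. In that
case $n$ is even and $T$ is 4-choosable.
\end{corollary}

\section{Consequences for three-colorable triangulations and grids}
\label{sec.grids}

Call a point $\beta=(\beta_1,\beta_2,\beta_3)\in\R^3$ with
$\beta_1+\beta_2+\beta_3=1$ \emph{admissible} for $T$ if the homomorphism
$\TT\to\R/\Z$ that sends $u_k$ to $\beta_k$ vanishes on $\Lambda$. Let $S$ be
the triangle
\[
S=\{\beta:\ \beta_1+\beta_2+\beta_3=1,\ \ \beta_k\ge\tfrac14\ \text{ for }k=1,2,3\}.
\]
An admissible point of $S$ gives a four-coloring of $T$, in which a vertex is
colored by the quarter of the circle $\R/\Z$ that contains its image.
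Colorings of this type are used in \cite{YZ}. They need not be tree-free, so
we build a different coloring from the same data.

\begin{proposition}\label{prop.construction}
If $n$ is even and $S$ contains an admissible point, then $T$ has a tree-free
four-coloring.
\end{proposition}

\begin{proof}
We cut the lattice by a family of disjoint staircases and color it
periodically between them. The staircases are allowed to bend only in
alternate rows, and this will exclude trees.

\medskip\noindent\textbf{Step 1.}
Let $\beta\in S$ be admissible. The group $\TT/\Lambda$ has even order, so it
maps onto $\Z_2$. Exactly one of the $u_k$ is sent to $0$. After permuting the
indices we may assume that it is $u_1$ and that $\beta_2\le\beta_3$.

Write $(m,y)$ for the vertex $m(u_1+u_2)+yu_1$. The edges then have the three
\emph{forward} directions $(0,1)$, $(1,-1)$ and $(1,0)$. Every element of
$\Lambda$ has an even first coordinate. Put
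\[
\theta_1=4\beta_1-1,\qquad\theta_2=4\beta_2-1,\qquad
\theta=\theta_1+\theta_2,\qquad\nu(m,y)=\theta m+\theta_1y .
\]
Then $\theta_1,\theta_2\ge0$, and $\beta_2\le\beta_3$ becomes
\begin{equation}\label{eq.theta}
2\theta\le1+\theta_1 .
\end{equation}
We have $2m+y+\nu(m,y)=4\bigl((\beta_1+\beta_2)m+\beta_1y\bigr)$. So
admissibility gives
\begin{equation}\label{eq.nu}
2m_0+y_0+\nu(m_0,y_0)\in4\Z\qquad\text{for all }(m_0,y_0)\in\Lambda .
\end{equation}

If $\theta=0$, then $\nu=0$, and $f(m,y)=i^{2m+y}$ is a four-coloring of $T$.
Its components are the cycles in direction $(1,0)$, so it is tree-free. From
now on assume that $\theta>0$.

\medskip\noindent\textbf{Step 2.}
For $j,y\in\Z$ let $Z_j(y)=(j-\theta_1y)/\theta$, and define the $j$th
staircase by
\[
z_j(y)=
\begin{cases}
2\lfloor Z_j(y)/2\rfloor&\text{if }y\equiv j\pmod2,\\[1mm]
\frac12\bigl(z_j(y-1)+z_j(y+1)\bigr)&\text{otherwise.}
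\end{cases}
\]
Since $Z_j(y)-Z_j(y+2)\in[0,2]$, the numbers $z_j(y)$ are integers, and
\begin{equation}\label{eq.steps}
z_j(y)-z_j(y+1)\in\{0,1\}.
\end{equation}

By \eqref{eq.theta}, $Z_{j+1}(y-1)-Z_j(y)=(1+\theta_1)/\theta\ge2$. Hence
$z_{j+1}(y-1)\ge z_j(y)+2$ whenever $y\equiv j\pmod2$. For such $y$,
\eqref{eq.steps} gives both $z_{j+1}(y)>z_j(y)$ and
$z_{j+1}(y-1)>z_j(y-1)$. Therefore
\begin{equation}\label{eq.order}
z_{j+1}(y)\ge z_j(y)+1\qquad\text{for all }j,y .
\end{equation}

Let $(m_0,y_0)\in\Lambda$ and $\nu_0=\nu(m_0,y_0)$. By \eqref{eq.nu}, $\nu_0$
is an integer with the same parity as $y_0$. Moreover
$Z_{j+\nu_0}(y+y_0)=Z_j(y)+m_0$, and $m_0$ is even. Consequently
\begin{equation}\label{eq.periodic}
z_{j+\nu_0}(y+y_0)=z_j(y)+m_0 .
\end{equation}

\medskip\noindent\textbf{Step 3.}
Define
\[
J(m,y)=\min\{j:\ m\le z_j(y)\},\qquad g(m,y)=2m+y+J(m,y),\qquad f=i^{\,g}.
\]
By \eqref{eq.periodic}, translation by $(m_0,y_0)\in\Lambda$ adds $\nu_0$ to
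$J$. By \eqref{eq.nu}, it adds a multiple of $4$ to $g$. So $f$ is well
defined on $T$.

From \eqref{eq.steps} and \eqref{eq.order} we get
\[
J(m,y)\le J(m,y+1)\le J(m+1,y)\le J(m,y)+1 .
\]
Thus $J$ increases by $0$ or $1$ along every forward edge. It follows that $g$
increases by $1$ or $2$ in the directions $(0,1)$ and $(1,-1)$, and by $2$ or
$3$ in the direction $(1,0)$. Hence $f$ is a proper coloring. The set $A$
consists of the vertices at which $g$ is even. The edges of the components are
those along which $g$ increases by $2$, and we call these edges \emph{inner}.

\medskip\noindent\textbf{Step 4.}
Suppose that no forward edge leaving $v=(m,y)$ is inner, and let $j=J(v)$.
Then $J(m+1,y)=j+1$ and $J(m,y+1)=J(m+1,y-1)=j$. With \eqref{eq.steps}, this
forces
\[
z_j(y-1)=m+1,\qquad z_j(y)=z_j(y+1)=m .
\]
Here $z_j(y)$ is not the average of $z_j(y-1)$ and $z_j(y+1)$, so
$y\equiv j\pmod2$. Thus $g(v)$ is even, and $v\in A$.

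Suppose next that no forward edge entering $v=(m,y)$ is inner, and let
$j=J(m-1,y)$. Then $J(v)=J(m,y-1)=J(m-1,y+1)=j+1$, which forces
\[
z_j(y-1)=z_j(y)=m-1,\qquad z_j(y+1)=m-2 .
\]
Again $y\equiv j\pmod2$. This time $g(v)$ is odd, and $v\in B$.

We conclude that every vertex of $B$ is the tail of an inner edge, and every
vertex of $A$ is the head of an inner edge. So each component has at least as
many edges as vertices, and none is a tree.
\end{proof}

\begin{theorem}\label{thm.grids}
Let $n$ be even. If $T$ is three-colorable, or if $T=T(r,s)$ with $r,s\ge3$,
then $\AT(T)=4$. In particular, $T$ is 4-choosable.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor.criterion} and Proposition~\ref{prop.construction}, it
is enough to find an admissible point in $S$.

Up to a permutation of the colors, the only three-coloring of $\TT$ is the
homomorphism to $\Z_3$ that sends each $u_k$ to $1$. If $T$ is
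three-colorable, this homomorphism vanishes on $\Lambda$, so
$(\frac13,\frac13,\frac13)$ is admissible.

For $T(r,s)$ take $\beta_1=\lceil r/4\rceil/r$ and
$\beta_2=\lceil s/4\rceil/s$. This point is admissible, and
$\beta_1,\beta_2\ge\frac14$. For $k\ge3$ we have
$\lceil k/4\rceil/k\le\frac13$, except that the value is $\frac25$ for $k=5$.
As $rs$ is even, $r$ and $s$ are not both $5$. Hence
$\beta_3\ge1-\frac25-\frac13>\frac14$.
\end{proof}

\section{Further results for arbitrary triangulations}\label{sec.general}

In this section we assume that $n\ge160$. Choose a nonzero $\lambda\in\Lambda$
at the least possible graph distance $w$ from $0$. It is a primitive element
of $\Lambda$. The graph distance from $0$ to $\sum_k\lambda_ku_k$ is
$\max_k\lambda_k-\min_k\lambda_k$. After permuting the $u_k$ and possibly
replacing $\lambda$ by $-\lambda$, we may therefore assume that
\[
\lambda=pu_2+wu_3,\qquad0\le p\le w/2 .
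\]
Normalize area so that $\TT$ has covolume $1$. The unit ball of the graph norm
is then a hexagon of area $3$, and Minkowski's convex body theorem gives
\begin{equation}\label{eq.Minkowski}
3w^2\le4n .
\end{equation}

\begin{lemma}\label{lem.point}
If $n\ge160$, then $S$ contains an admissible point, unless $T=C_n^3$ and
$4\nmid n$.
\end{lemma}

\begin{proof}
In the coordinates $(\beta_1,\beta_2)$, the admissible points form the lattice
dual to $\Lambda$. It has covolume $1/n$, and $S$ has area $1/32$. Put
$\ell(\beta)=p\beta_2+w\beta_3$. Since $\lambda$ is primitive, there are
affine coordinates in which the admissible points form $\Z^2$ and $\ell$ is
the second coordinate. In these coordinates $S$ has area $n/32$. It suffices
to find an integer value of $\ell$ at which the horizontal chord of $S$ has
length at least $1$.

On $S$, the function $\ell$ ranges over the interval
\[
I=\Bigl[\frac{p+w}4,\ \frac{p+2w}4\Bigr],
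\]
which has length $w/4$. So the longest horizontal chord has length $n/(4w)$.
The chord length is a concave function on $I$. At distance at least $\delta$
from both ends of $I$, it is therefore at least $n\delta/w^2$.

Suppose that the interior of $I$ contains an integer, and take one nearest to
the midpoint. The ends of $I$ are multiples of $\frac14$, so we may use
$\delta=\max\{\frac14,\frac{w-4}8\}$. In each of the following ranges we get
$n\delta/w^2\ge1$:
\begin{itemize}
\item for $w\le6$, because $4w^2\le144<n$;
\item for $7\le w\le14$, because $8w^2/(w-4)<157<n$;
\item for $w\ge15$, because \eqref{eq.Minkowski} gives
$n\delta/w^2\ge3(w-4)/32>1$.
\end{itemize}

Suppose now that the interior of $I$ contains no integer. Then $w\le4$, and
inspection of the five pairs $(w,p)$ with $w\in\{3,4\}$ leaves only $(4,0)$
and $(3,1)$.

For $(w,p)=(4,0)$, the chord at $\ell=1$ is the side $\beta_3=\frac14$ of $S$.
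Its length is $n/16>1$.

For $(w,p)=(3,1)$, we have $u_2=-3u_3$ and $u_1=2u_3$ in the group
$\TT/\Lambda$. This group is therefore cyclic with generator $u_3$, and
$T=C_n^3$. If $4\mid n$, then $(\frac12,\frac14,\frac14)$ is admissible.
\end{proof}

The next lemma was proved for a large class of triangulations in \cite{BS2}.
We include an argument that covers the whole range that we need.

\begin{lemma}\label{lem.lower}
If $n\ge160$, then $T$ is not 3-choosable.
\end{lemma}

\begin{proof}
Write $[a,b]$ for the vertex $au_2+bu_3$. We claim that the vertices $[a,b]$
with $0\le a\le7$ and $0\le b\le2$ are distinct in $T$. Otherwise $\Lambda$
contains a nonzero $[a,b]$ with $|a|\le7$ and $|b|\le2$. It is not a multiple
of $\lambda$, because $w\ge3$. Hence $n\le|aw-bp|\le8w$. With
\eqref{eq.Minkowski} this gives $w\le10$ and $n\le80$, a contradiction.

For $1\le a\le7$, give $[a,2]$ the list $\{2,3,4\}$ if $a$ is odd and the list
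$\{1,3,4\}$ if $a$ is even. Give all other vertices the list $\{1,2,3\}$.
Suppose that $T$ has a coloring from these lists. The rows $b=0,1$ form a
strip of triangles, so on them the color of $[a,b]$ is $\pi(a+b)$ for some
bijection $\pi\colon\Z_3\to\{1,2,3\}$.

The vertex $[a,2]$ is adjacent to $[a-1,1]$ and $[a,1]$. It must therefore
take the color $4$ whenever $\pi(a+2)$ is missing from its list. The condition
$\{\pi(a+2),\pi(a+3)\}=\{1,2\}$ holds for two values of $a\in\{1,\dots,6\}$,
one odd and one even. For one of these two values, both $[a,2]$ and $[a+1,2]$
are forced to take the color $4$. They are adjacent, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm.main}
Let $T$ be a 6-regular triangulation of the torus with $n\ge160$ vertices.
\begin{enumerate}
\item[(a)] If $T=C_n^3$ and $n\equiv2\pmod4$, then $\ch(T)=\chi(T)=5$.
\item[(b)] In every other case with $n$ even, $\ch(T)=\AT(T)=4$.
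\item[(c)] If $n$ is odd, then $\AT(T)\ge5$.
\end{enumerate}
In particular, for even $n\ge160$ the triangulation $T$ is 4-choosable if and
only if it is four-colorable.
\end{theorem}

\begin{proof}
(a) Any four consecutive vertices of $C_n^3$ are pairwise adjacent. A
four-coloring would thus have period $4$, which is impossible. Splitting the
cycle into blocks colored $1234$ and $12345$ gives a five-coloring. Now apply
Theorem~\ref{thm.PW}.

(b) Lemma~\ref{lem.point} and Proposition~\ref{prop.construction} provide a
tree-free coloring. Hence $\ch(T)\le\AT(T)=4$ by
Corollary~\ref{cor.criterion}. The opposite inequality is
Lemma~\ref{lem.lower}.

(c) This is part of Corollary~\ref{cor.criterion}.
\end{proof}

\section{Summary and open problems}\label{sec.summary}

We have used the signed count of faces that defines the degree of a
four-coloring to study list colorings of 6-regular triangulations of the
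torus. There are two conclusions.

1) The central coefficient of the graph polynomial equals, up to sign, the
number of tree-free four-colorings.

2) Every triangulation of even order $n\ge160$ has choice number $4$, apart
from the cubes of cycles of length $2\pmod4$. The three-colorable
triangulations and the grids $T(r,s)$ of even order are 4-choosable at every
size. This includes the triangulations $T(3L,3M)$ of \cite{MS} with $LM$ even.

The main open case is that of odd order. There the central coefficient always
vanishes, so Theorem~\ref{thm.AT} cannot be applied with four colors. This
does not rule out 4-choosability, as the example $T(3,3)$ shows. We do not
know whether every four-colorable 6-regular triangulation of odd order is
4-choosable.

For even order, only finitely many graphs are undecided. They have fewer than
$160$ vertices and no admissible point in $S$. Each could be tested for a
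tree-free coloring by a finite search, which we have not carried out.

Finally, our proof does not give an efficient way to find the coloring from
the lists. It would be of interest to have a polynomial-time algorithm for
lists of size four, as there is for lists of size five in \cite{BS2}.

\end{document}
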